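\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{One parity rule for fixed point data of rotation groups acting on 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~E.~Frenkel found all relations between the numbers of points with non-cyclic stabilizer when a finite subgroup $G$ of $SO(3)$ acts on a closed oriented 3--manifold. He treated the dihedral, tetrahedral, octahedral and icosahedral groups separately. We give one short proof for all of them. In Section~\ref{arb}, we label the edges of the singular graph by conjugacy classes and note that each label occurs at an even number of edge ends. In Section~\ref{rot}, we show by cancelling vertices in pairs that there is no other relation. The argument needs neither a list of the subgroups of $G$ nor a rank computation. In Sections~\ref{dih} and~\ref{pla}, we read off Frenkel's equations.
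\end{abstract}

\maketitle

\section{Preliminaries}\label{prel}

The setting is that of Frenkel \cite{F}. Let $G$ be a finite group. A \emph{$G$--manifold} is a smooth closed oriented 3--manifold $M$ with a smooth orientation-preserving action of $G$ that is fully effective: only the identity fixes a component pointwise. A \emph{representation} is a homomorphism to $SO(3)$, taken up to conjugacy in $SO(3)$. With an invariant metric on $M$, each stabilizer $G_x$ has a faithful representation on $T_xM$, and the exponential map identifies this with the action near $x$.

Call $x$ a \emph{vertex} if $G_x$ is not cyclic. Vertices are isolated, hence finite in number. A \emph{type} is a $G$--conjugacy class of pairs $(H,\rho)$, where $H\le G$ is non-cyclic and $\rho$ is a faithful representation of $H$. Every orbit of vertices has a type. Let $\A=\A(G)$ be the free Abelian group on the types, and write $n^H_\rho$ for the coefficients of $n\in\A$. We omit $\rho$ when $H$ has only one faithful representation.

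The \emph{fixed point data} $n_M\in\A$ of $M$ is the sum of the types of its orbits of vertices. Let $\F_+=\F_+(G)$ be the set of all $n_M$, and let $\F=\F(G)$ be the subgroup that it generates. If $N$ is an $H$--manifold with $H\le G$, then the orbits of vertices of the $G$--manifold $G\times_HN$ correspond to those of $N$, with the same pairs. So examples need only be constructed for subgroups.

A \emph{pole} of $(H,\rho)$ is a unit vector of $\R^3$ with non-trivial stabilizer in $H$. This stabilizer is cyclic, of order $k$ say. It has a generator $g$, unique up to inversion, that rotates through $\pm2\pi/k$. The \emph{label} of the pole is the set $[g]$ of all $G$--conjugates of $g$ and $g^{-1}$. An $H$--orbit of poles is a \emph{leg}; it has a well-defined order $k$ and label. By the classical description of the finite rotation groups \cite[Appendix~A]{W}, there are always three legs. Their orders are
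$$(2,2,k),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5)$$
for $H\cong D_k$ (of order $2k$, $k\ge2$), $A_4$, $S_4$ and $A_5$, respectively.

For a type $\tau$, let $\partial\tau$ be the sum of the labels of its three legs, in the $\mathbb F_2$--linear space that has the labels as a basis. Extend $\partial$ additively to $\A$. Thus $\partial n=0$ says that \emph{each label occurs an even number of times among the legs of $n$}.

A type is \emph{dihedral} if $H\cong D_k$. Its legs of order $k$, and their labels, are called \emph{principal}. There is one principal leg if $k\ge3$, and all three are principal if $k=2$. Suppose that $g\ne1$ has order $k$ and that $s\notin\langle g\rangle$ is an involution inverting $g$. The group $\langle g,s\rangle$ has exactly one faithful representation in which $g$ rotates through $\pm2\pi/k$, since $s$ must be a half-turn about a perpendicular axis. Denote the resulting type by $\tau(g,s)$. Its labels are $[g]$, $[s]$ and $[gs]$. Every dihedral type with principal label $[g]$ is $\tau(g,s)$ for some $s$.

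\section{Arbitrary groups}\label{arb}

The reduction to equations mod 2 is \cite[Lemma~2.2]{F}. We include a proof, which uses the same kind of gluing as the original.

\begin{lemma}\label{mod2}
We have $2\A\le\F$, and $\F_+$ consists of the elements of $\F$ with non-negative coefficients.
\end{lemma}

\begin{proof}
The set $\F_+$ contains $0$, realized by $G\times S^3$, and it is closed under addition by disjoint union. Let $\tau$ be the type of $(H,\rho)$. The action $1\oplus\rho$ on $S^3\subset\R\oplus\R^3$ has exactly two vertices $(\pm1,0)$, so $2\tau\in\F_+$.

Suppose that $\tau$ occurs at least twice in $n_M$. Take vertices $x$ and $y$ in different orbits, both with the pair $(H,\rho)$. Remove small open balls of equal radius about the points of $Gx\cup Gy$. For all $a\in G$, glue the sphere about $ax$ to the sphere about $ay$, equivariantly and linearly. The gluing can be made orientation-reversing, as $-\mathrm{id}$ commutes with $\rho(H)$. The spheres contain no vertices, so $n_M-2\tau\in\F_+$.

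Hence, for non-negative elements of $\A$, membership in $\F_+$ depends only on the class mod 2. Finally, any element of $\F$ is $n-n'$ with $n,n'\in\F_+$, and is congruent mod 2 to $n+n'\in\F_+$.
\end{proof}

The same gluing, done at points with trivial stabilizer in different components, makes $M$ connected without changing $n_M$ (cf.\ \cite[Remark~2.1]{F}).

\begin{theorem}\label{nec}
If $n\in\F(G)$, then $\partial n=0$.
\end{theorem}

\begin{proof}
We may assume that $n=n_M$. Remove small open balls of equal radius about the vertices. In what remains, the points with non-trivial stabilizer form a compact 1--manifold $P$, whose boundary consists of the poles on the boundary spheres. Near $x\in P$, the group $G_x$ fixes $P$ pointwise. So $P/G$ is also a compact 1--manifold, and its boundary points are the legs of $n_M$.

Give $x\in P$ the label of a generator of $G_x$ that rotates the normal plane through $\pm2\pi/|G_x|$. This label is locally constant and $G$--invariant. Each arc of $P/G$ therefore joins two legs with the same label.
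\end{proof}

In particular, the total number of legs is even, and so is the number of orbits of vertices. This is the theorem of A.~Sz\H ucs \cite[Theorem~2.5]{F}, and the proof above is G.~Moussong's proof of it with labels added. The labels are, up to inversion, the usual singular orbit data of the spheres about the vertices; see Grieder \cite{G}. Following singular arcs in this way is also standard when extending actions from surfaces to 3--manifolds; see Reni and Zimmermann \cite{RZ}.

\section{Rotation groups}\label{rot}

For subgroups of $SO(3)$, Theorem~\ref{nec} has a converse.

\begin{theorem}\label{main}
Let $G$ be a finite subgroup of $SO(3)$. Then $\F(G)=\ker\partial$. Thus $n\in\A(G)$ is the fixed point data of a $G$--manifold if and only if it is non-negative and each label occurs an even number of times among its legs.
\end{theorem}

\begin{proof}
Call two elements of $\A$ \emph{equivalent} if their difference lies in $\F$. Signs do not matter, by Lemma~\ref{mod2}, and equivalent elements have the same image under $\partial$, by Theorem~\ref{nec}. We must show that $\partial n=0$ makes $n$ equivalent to $0$.

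\medskip
(i) \emph{Every type is equivalent to a sum of dihedral types.}

Given $(H,\rho)$, let $H$ act by $1\oplus\rho$ on the projective space $\R P^3$ of $\R\oplus\R^3$. The point $[1:0]$ is a vertex of the given type. The stabilizer of any other point $[\lambda:v]$ preserves the line $\R v$, so it is cyclic or dihedral.

\medskip
(ii) \emph{Dihedral types with a common principal label are equivalent.}

Write them as $\tau(g,s)$ and $\tau(g,t)$, and assume that they are distinct. Let $k$ be the order of $g$. Viewing $G$ in $SO(3)$, let $D\le G$ be the stabilizer of the axis of $g$, and let $C\le D$ be the cyclic group of rotations about this axis. Then $D$ is dihedral, $C$ has index 2, and $s,t\in D\setminus C$. Choose a faithful character $\chi$ of $C$ with $\chi(g)=e^{2\pi i/k}$; this is possible because every unit mod $k$ lifts to a unit mod $|C|$. Let $D$ act on $S^3\subset\mathbb C^2$ by
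$$c(z,w)=(\chi(c)^kz,\ \chi(c)w)\quad(c\in C),\qquad s(z,w)=(\bar z,\bar w).$$

A non-cyclic subgroup of $D$ meets $C$ non-trivially, so all vertices lie on the circle $w=0$. On this circle, $C$ acts by rotations with kernel $\langle g\rangle$, and each $u\in D\setminus C$ acts as a reflection. The vertices are thus the fixed points of these reflections, and those fixed by $u$ have type $\tau(g,u)$. The quotient of the circle by $D$ is an interval, whose ends give exactly two orbits of vertices. Both $\tau(g,s)$ and $\tau(g,t)$ occur, so $\tau(g,s)+\tau(g,t)\in\F$.

\medskip
(iii) \emph{Cancellation.}

Let $\partial n=0$. By (i), $n$ is equivalent to a sum of dihedral types. Take such a sum with the fewest terms, counted with multiplicity. By (ii), no two terms share a principal label.

A label of order at least 3 can only be principal. It therefore occurs at most once, and so by parity it does not occur. Hence every term has $k=2$ and all its legs are principal, so no two terms share any label. But a term has three legs, and must carry some label an odd number of times. Since $\partial n=0$, there are no terms.
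\end{proof}

The two actions used here appear in \cite{F}, the first in the form of a conjugation action on $SO(3)$. The fact behind (i), that blowing up a Platonic vertex leaves only cyclic and dihedral stabilizers, is also used by \'Angel, Samperton, Segovia and Uribe \cite[Section~3]{ASSU}.

The simplification comes from the criterion $\partial n=0$ and the cancellation in (iii). In \cite{F}, the dihedral equations are proved by two arguments, according to the parity of an index, and are carried over to the Platonic groups by restriction to subgroups. Completeness is then checked for each Platonic group by computing the data of selected actions and testing their linear independence. Here Theorem~\ref{nec} gives all the equations at once, and the data of $\R P^3$ are never computed. The lists of subgroups in the remaining sections serve only to translate Theorem~\ref{main} into the notation of \cite{F}.

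\section{Dihedral groups}\label{dih}

Let $G=D_m$ with $m\ge2$, and let $Z_m$ be its cyclic subgroup of index 2 (a chosen one if $m=2$). A non-cyclic subgroup is a $D_k$ meeting $Z_m$ in $Z_k$, where $2\le k\mid m$. Its faithful representations $\rho$ correspond to those of $Z_k$. These subgroups form one conjugacy class when $m/k$ is odd, and two classes $D_k^\bigtriangleup$, $D_k^\bigtriangledown$ when $m/k$ is even.

\begin{corollary}[{\cite[Theorem~3.1]{F}}]
The subgroup $\F(D_m)$ of $\A(D_m)$ is defined by the following congruences mod $2$, one for each pair $(k,\rho)$:
$$n^{D_k}_\rho\equiv0\quad(m/k\text{ odd}),\qquad
n^{D_k^\bigtriangleup}_\rho\equiv n^{D_k^\bigtriangledown}_\rho\quad(m/k\text{ even}).$$
\end{corollary}

\begin{proof}
Each type is $\tau(g,s)$ with $g\in Z_m$ and $s\notin Z_m$. Its only label inside $Z_m$ is $[g]=\{g,g^{-1}\}$, which is the same information as $(k,\rho)$. So the displayed congruences are the parity conditions for the labels inside $Z_m$.

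They imply the conditions for the other labels. If $m/k$ is odd, the type has an even coefficient. If $m/k$ is even, then $g=c^2$ for some $c\in Z_m$, so $gs=csc^{-1}$ and the labels $[s]$ and $[gs]$ cancel.
\end{proof}

\section{Groups of rotations of the Platonic solids}\label{pla}

We name a label by the order of its elements, with two refinements. In $S_4$, write $2'$ for the transpositions and $2''$ for the double transpositions, and write $D_2^*$ for the normal four-group. In $A_5$, there are two labels $5_+$ and $5_-$ of order 5. The sign of a faithful representation of $A_5$ or $D_5$ records which of them rotates through $\pm2\pi/5$. In $A_4$, the two classes of 3--cycles are mutually inverse and form a single label.

The types and the labels of their legs are as follows.
$$
\begin{array}{l|l}
\multicolumn{2}{c}{G=A_4}\\ \hline
A_4&2,3,3\\
D_2&2,2,2
\end{array}
\qquad
\begin{array}{l|l}
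\multicolumn{2}{c}{G=S_4}\\ \hline
S_4&2',3,4\\
A_4&2'',3,3\\
D_4&2',2'',4\\
D_3&2',2',3\\
D_2&2',2',2''\\
D_2^*&2'',2'',2''
\end{array}
\qquad
\begin{array}{l|l}
\multicolumn{2}{c}{G=A_5}\\ \hline
(A_5,\pm)&2,3,5_\pm\\
A_4&2,3,3\\
(D_5,\pm)&2,2,5_\pm\\
D_3&2,2,3\\
D_2&2,2,2
\end{array}
$$
Only the involutions of $S_4$ need comment. The half-turns about the edge axes of a cube are transpositions, the subgroup $A_4$ contains no transposition, and the dihedral rows are given by $[g]$, $[s]$, $[gs]$.

\begin{corollary}[{\cite[Theorems~4.1, 4.3 and 4.5]{F}}]
The subgroup $\F(G)$ of $\A(G)$ is defined by the following congruences mod $2$.

{\rm(i)} For $G=A_4$: \ $n^{D_2}\equiv n^{A_4}$.

{\rm(ii)} For $G=S_4$: \ $n^{D_3}\equiv n^{S_4}\equiv n^{D_4}\equiv n^{D_2^*}+n^{D_2}+n^{A_4}$.

{\rm(iii)} For $G=A_5$:
$$n^{D_2}+n^{A_4}\equiv n^{A_5}_++n^{A_5}_-\equiv n^{D_3},\qquad
n^{D_5}_+\equiv n^{A_5}_+,\qquad n^{D_5}_-\equiv n^{A_5}_-.$$
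\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} and count each label in the table. In (i), the label $2$ gives the congruence and the label $3$ gives no condition. In (ii), the labels $3$, $4$ and $2''$ give the three congruences in order, and $2'$ repeats the condition given by $4$. In (iii), the labels $2$, $3$, $5_+$ and $5_-$ give the four congruences in order.
\end{proof}

\end{document}
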